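\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A lower bound for Gross--Schoen heights in genus 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} For curves of genus~$2$, the admissible self-intersection of
the dualizing sheaf is $2/5$ times the invariant $\varphi$ of S.-W.~Zhang. We
prove that for curves of genus~$3$ it is at least $2/5$ times $\varphi$. The
known constant was $2/7$, and Zhang conjectures $4/7$. The result comes from a
height inequality valid for all curves that generate an abelian threefold.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $k$ be a number field, or a function field in one variable of any
characteristic. Let $X/k$ be a smooth projective geometrically connected curve
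of genus $g \geq 2$ with semistable reduction, and let $J$ be its Jacobian. We
put $\varphi(X)=\sum_v \varphi(X_v)\log Nv$, where the $\varphi(X_v)$ are the
local invariants of S.-W.~Zhang. His formula \cite[Theorem~1.3.1]{zh} for the
height of the canonical Gross--Schoen cycle reads:
\begin{equation} \label{zhang}
\langle \Delta_\xi,\Delta_\xi \rangle
 = \frac{2g+1}{2g-2}\,(\omega,\omega)_a - \varphi(X) \, .
\end{equation}
The Hodge index conjecture of Beilinson and Gillet--Soul\'e predicts that this
height is non-negative. This led Zhang to conjecture that:
\begin{equation} \label{conj}
(\omega,\omega)_a \geq \frac{2g-2}{2g+1}\,\varphi(X) \, ,
\end{equation}
a sharp effective form of the Bogomolov conjecture.

The inequality (\ref{conj}) is known over function fields of characteristic
zero, and it is an equality if $X$ is hyperelliptic \cite{zh}. In particular
$(\omega,\omega)_a=\frac{2}{5}\varphi(X)$ in genus~$2$, where all local terms
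were determined by de~Jong \cite{dj}. Over number fields the first open case is
$g=3$. Gao and Zhang \cite{gz} show that on a dense open subset of the moduli
space the height (\ref{zhang}) is positive once the Faltings height is large
enough. For arbitrary curves, the closest earlier result is due to Wilms
\cite[Theorem~1.2]{wi}:
\[ (\omega,\omega)_a \geq \frac{g-1}{2g+1}\,\varphi(X) \, . \]
For $g=3$ the constant here is $2/7$. We show that the constant of genus~$2$
remains valid.

\begin{thm} \label{main}
If $X$ has genus~$3$, then:
\[ (\omega,\omega)_a \geq \frac{2}{5}\,\varphi(X) \, . \]
\end{thm}

This falls short of (\ref{conj}), which asks for $4/7$: we do not determine the
sign of the Gross--Schoen height.

Over a number field, one has $\varphi(X_v)\geq 0$ at the finite places by Cinkir
\cite{ci}, and in genus~$3$ one has $\varphi(X_v)>13/12$ at the infinite places
by Wilms \cite[Theorem~1.1]{wi2}. By \cite[Theorem~5.6]{zh93}, the essential
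minimum on $X$ of the absolute N\'eron--Tate height $\hat{h}_\Theta$ attached to
a symmetric theta divisor is at least
$(\omega,\omega)_a/(8(g-1)[k:\mathbf{Q}])$. We obtain:

\begin{cor}
If $X$ has genus~$3$ and $k$ is a number field, then
$(\omega,\omega)_a > \frac{13}{30}[k:\mathbf{Q}]$. For each divisor $D$ of
degree~$1$, only finitely many $x \in X(\bar{k})$ satisfy
$\hat{h}_\Theta(x-D)\leq 13/480$.
\end{cor}

The corresponding constants in \cite{wi2} are $13/42$ and $13/672$.

Theorem~\ref{main} is a special case of Theorem~\ref{three} below, which concerns
any curve $C$ generating an abelian threefold. For a natural polarization and a
natural translate of $C$, the Hodge index conjecture predicts that the height of
the cycle $C-C$ is at least the height of the cycle $C+C$. We prove that it is
at least half of it. For a curve of genus~$3$ in its Jacobian, the bound of
Wilms amounts to the factor $1/8$.

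The only positivity that we use is that of N\'eron--Tate heights of
subvarieties. We apply it on $X^N$, for $N\to\infty$, to a nef class made from a
Vandermonde matrix at the zeros of the $N$-th Hermite polynomial. The expansion
of heights on $X^N$ in terms of graphs is taken from de~Jong \cite{dj2} and Wilms
\cite{wi}. The choice of matrix was suggested by the spin chains of Haldane,
Shastry and Polychronakos \cite{ha} \cite{sh} \cite{po}. The sums $u_{jl}$ in
Section~\ref{vandermonde} are values of the Read--Rezayi wave function \cite{rr},
written as in \cite{cgt}. No result from these physics papers is used.

\section{The case of an abelian threefold} \label{setup}

We use the intersection theory of integrable adelic line bundles \cite{zh95},
with rational or real coefficients and in additive notation. All numbers below
scale by the degree under finite extensions of $k$, and we make such extensions
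freely.

Let $X$ have genus $g\geq 3$, and let $A\subset J$ be an abelian subvariety of
dimension~$3$. Let $e\in\mathrm{End}(J)\otimes\mathbf{Q}$ be the idempotent with
image $A$ that is fixed by the Rosati involution. Up to isogeny, every curve
generating an abelian threefold is the image of its normalization under such an
$e$. Let $L$ be the symmetric $\mathbf{Q}$-line bundle on $J$ with
N\'eron--Severi class $e^*\Theta$, with its canonical adelic metric. It is nef.
On $J\times J$ we put:
\[ P = m^*L - p_1^*L - p_2^*L \, , \]
where $m$ is the addition map. This adelic line bundle is symmetric and
bi-additive in its two variables.

For $\xi\in\mathrm{Pic}^1(X)$, let $\iota \colon X\to J$ be the map
$x\mapsto x-\xi$, and put $\theta=\iota^*L$. The degree of $\theta$ is
$\frac{1}{2}\mathrm{Tr}(e)=3$. We call $\xi$ \emph{centered} if the class
underlying $\theta$ satisfies:
\[ e(\theta-3\xi)=0 \quad \textrm{in } J(\bar{k})\otimes\mathbf{Q} \, . \]
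Replacing $\xi$ by $\xi+a$ changes the class of $\theta$ by $ea$, and hence the
left hand side by $-2ea$. So a centered $\xi$ exists, and we fix one. We define:
\[ h=\theta^2 \, , \qquad \tau = -\big((\iota\times\iota)^*P\big)^3 \, . \]
By \cite[Theorem~2.3.5]{zh}, the number $\tau$ is the height of the component
$(e\otimes e\otimes e)\Delta_\xi$ of the Gross--Schoen cycle. It is therefore
expected to be non-negative. Finally, let $h_\pm$ be the triple self-intersection
of the pullback of $L$ along the map $X^2\to J$ given by
$(x,y)\mapsto \iota(x)\pm\iota(y)$.

\begin{thm} \label{three}
We have $h_\pm = 6h\mp\tau$, and the inequality:
\[ \tau \geq -2h \]
holds. Equivalently, $h_-\geq\frac{1}{2}h_+$.
\end{thm}

The proof occupies the next two sections. Let us first deduce
Theorem~\ref{main}. Take $g=3$ and $e=1$. By Riemann's theorem, $\theta$ has
class $\frac{1}{2}K+\xi$ in $\mathrm{Pic}(X)\otimes\mathbf{Q}$, where $K$ is the
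canonical class. Thus any $\xi$ with $4\xi=K$ is centered. For this base point
the height of the curve is known to be
$\theta^2=\frac{g}{4(g-1)}(\omega,\omega)_a$; see \cite{zh93} and \cite{dj2}.
Together with (\ref{zhang}) this gives:
\[ h=\frac{3}{8}(\omega,\omega)_a \, , \qquad
 \tau=\frac{7}{4}(\omega,\omega)_a-\varphi(X) \, . \]
Hence $\tau+2h=\frac{5}{2}(\omega,\omega)_a-\varphi(X)$, and
Theorem~\ref{main} follows.

\section{The heights on self-products}

Let $N\geq 2$. For $1\leq i,j\leq N$ let $P_{ij}$ be the pullback of $P$ to $X^N$
along $(x_1,\ldots,x_N)\mapsto(\iota(x_i),\iota(x_j))$. Thus $P_{ij}=P_{ji}$, and
$P_{ii}$ is the pullback of $2\theta$ from the $i$-th factor. To a real symmetric
$N\times N$ matrix $M$ we attach:
\[ L_M=\frac{1}{2}\sum_{i,j}M_{ij}P_{ij} \, . \]
In this section we calculate its top self-intersection.

For $S\subset\{1,\ldots,N\}$ let $M(S)$ be the principal minor of $M$ indexed by
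$S$. For $j,l\notin S$, possibly equal, let $M(S;j,l)$ be the minor with rows
$(j,S)$ and columns $(l,S)$, where $S$ is ordered in the same way in both. We put:
\begin{align*}
x_j &= \sum M(S_1;j,j)\,M(S_2;j,j)\,M(S_3) \, , \\
y_{jl} &= \sum M(S_1;j,l)\,M(S_2;j,l)\,M(S_3;j,l) \qquad (j\neq l) \, .
\end{align*}
The sums run over the ordered partitions $(S_1,S_2,S_3)$ of the complement of
$\{j\}$, respectively of $\{j,l\}$. Empty parts are allowed.

\begin{thm} \label{formula}
The formula:
\[ \frac{L_M^{N+1}}{(N+1)!}
 = \frac{h}{2}\sum_j x_j-\frac{\tau}{6}\sum_{j<l}y_{jl} \]
holds. If $M$ is positive semi-definite, this number is non-negative.
\end{thm}

For $N=2$, $M_{11}=M_{22}=1$ and $M_{12}=\pm1$ we have $x_1=x_2=1$ and
$y_{12}=\pm1$. This gives the equality $h_\pm=6h\mp\tau$ in Theorem~\ref{three}.

The proof uses the Deligne pairing of integrable adelic line bundles
\cite[Chapter~4]{yz}. Let $Y$ be a smooth projective variety of dimension $d$,
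and let $q\colon X\times Y\to Y$ be the projection. The pairing
$\langle B,B'\rangle$ along $q$ is bilinear, commutes with base change, and
satisfies:
\[ B\cdot B'\cdot q^*E_1\cdots q^*E_d=\langle B,B'\rangle\cdot E_1\cdots E_d
 \, , \qquad \langle B,q^*E\rangle=(\deg B)\,E \, , \]
where $\deg B$ is the degree on the fibers of $q$.

\begin{lem} \label{contract}
For the projection $X^N\to X^{N-1}$ that forgets the $i$-th factor, and for
$j,l\neq i$, possibly equal, we have:
\[ \langle P_{ij},P_{il}\rangle=-P_{jl} \, , \qquad
 \langle P_{ii},P_{ij}\rangle=0 \, . \]
\end{lem}

\begin{proof}
By base change it is enough to prove that:
\[ \langle P(\iota(\cdot),y),P(\iota(\cdot),y')\rangle=-P(y,y') \, , \qquad
 \langle\theta,P(\iota(\cdot),y)\rangle=0 \]
on $J\times J$ and on $J$ respectively. We first ignore the metrics. Let $P_0$ be
the Poincar\'e bundle attached to $\Theta$, so that
$P(y,y')=P_0(y,ey')=P_0(ey,ey')$. With $P_0$ in place of $P$, the first identity
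is the classical description of the Poincar\'e bundle as a Deligne pairing
\cite{mb}. Substituting $ey$ and $ey'$ gives it for $P$. The second pairing has
underlying class $P(\theta-3\xi,y)=P_0(e(\theta-3\xi),y)$, which is trivial since
$\xi$ is centered.

In each case the difference $E$ of the two sides has a trivial underlying
$\mathbf{Q}$-line bundle. By bi-additivity it satisfies $[2]^*E=4E$, respectively
$[2]^*E=2E$, as an adelic line bundle. The uniqueness of invariant metrics
\cite[Section~2]{zh95} yields $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
If $M=uu^t$ with $u\in\mathbf{Z}^N$, then $L_M$ is the pullback of $L$ along
$(x_i)\mapsto\sum u_i\iota(x_i)$, and so it is nef. Intersection numbers of nef
adelic line bundles are non-negative. The cone spanned by the matrices $uu^t$ is
dense in the positive semi-definite cone, and $L_M^{N+1}$ is a polynomial in $M$.
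This proves the last statement.

A monomial $\prod_{i\leq j}P_{ij}^{m_{ij}}$ of degree $N+1$ corresponds to a
graph $\Gamma$ on $\{1,\ldots,N\}$ with $m_{ij}$ edges joining $i$ and $j$. Write
$[\Gamma]$ for its intersection number. Then:
\begin{equation} \label{expand}
\frac{L_M^{N+1}}{(N+1)!}=\sum_\Gamma\,[\Gamma]\,
 \prod_{i<j}\frac{M_{ij}^{m_{ij}}}{m_{ij}!}\,
 \prod_i\frac{(M_{ii}/2)^{m_{ii}}}{m_{ii}!} \, .
\end{equation}
Along the $i$-th factor, $P_{ii}$ has degree~$6$ and $P_{ij}$ has degree~$0$ for
$j\neq i$. With Lemma~\ref{contract} this gives the following rules, in which a
loop contributes~$2$ to the valence:
\begin{itemize}
\item if some vertex has valence at most~$1$, then $[\Gamma]=0$;
\item a vertex of valence~$2$ carrying a loop can be deleted, at the cost of a
factor~$6$;
\item any other vertex of valence~$2$ can be deleted, and its two edges merged,
at the cost of a factor~$-1$.
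\end{itemize}
The valences add up to $2N+2$. If $[\Gamma]\neq0$, they are therefore all equal
to~$2$, except for one vertex of valence~$4$ or two vertices of valence~$3$. The
rules then reduce $\Gamma$ to one of three graphs, with values:
\[ P_{jj}^2=4h \, , \qquad P_{jl}^3=-\tau \, , \qquad P_{jj}P_{jl}P_{ll}=0 \, , \]
the last one by Lemma~\ref{contract}. So a graph that contributes to
(\ref{expand}) is a disjoint union of cycles and one further component. This
component consists either of two closed paths at a vertex $j$, or of three paths
between two vertices $j<l$.

A cycle of length $m$ contributes $6(-1)^{m-1}$ to $[\Gamma]$. It has two
orientations if $m\geq3$, and it carries a factor $1/2$ in (\ref{expand}) if
$m\leq2$. The total weight of all systems of cycles covering a set $I$ is thus:
\[ \sum_{\sigma\in\mathfrak{S}_I}\mathrm{sgn}(\sigma)\,3^{c(\sigma)}
 \prod_{i\in I}M_{i\sigma(i)}
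 =\sum_{I=I_1\sqcup I_2\sqcup I_3}M(I_1)M(I_2)M(I_3) \, , \]
where $c(\sigma)$ is the number of cycles of $\sigma$. To a path
$p=(j,i_1,\ldots,i_m,l)$ with distinct interior vertices we give the weight
$w(p)=(-1)^mM_{ji_1}\cdots M_{i_ml}$. Expanding a determinant according to the
cycle through its first index, we find:
\[ M(S;j,l)=\sum_p w(p)\,M(S\setminus p) \, , \]
where $p$ runs over the paths from $j$ to $l$ with interior in $S$.

It follows that $y_{jl}$ is the total weight of an ordered triple of paths from
$j$ to $l$ with disjoint interiors, together with cycles covering the remaining
vertices. Forgetting the order gives a factor $1/6$, which also accounts for the
factor $1/m_{jl}!$ in (\ref{expand}). These graphs contribute $-\tau y_{jl}/6$.
In the same way, $x_j$ is the total weight of an ordered pair of oriented closed
paths at $j$, together with cycles. Here we get a factor $1/2$ for the order and,
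as for cycles, a factor $1/2$ for each closed path. These graphs contribute
$4h\,x_j/8$.
\end{proof}

\section{The Vandermonde matrices} \label{vandermonde}

Let $n\geq1$ and $N=3n+2$. Let $t_1,\ldots,t_N$ be the zeros of the Hermite
polynomial $H_N$, which are real and distinct. The differential equation
$H_N''-2tH_N'+2NH_N=0$ gives the relations of Stieltjes:
\begin{equation} \label{stieltjes}
\sum_{i\neq l}\frac{1}{t_l-t_i}=t_l \qquad (1\leq l\leq N) \, .
\end{equation}
For $S\subset\{1,\ldots,N\}$ we put:
\[ f_S(z)=\prod_{i\in S}(z-t_i) \, , \qquad
 D(S)=\prod_{a,b\in S,\ a<b}(t_a-t_b)^2 \, , \]
and we write $f=f_{\{1,\ldots,N\}}$. Let $V$ be the $N\times(n+1)$ matrix with
entries $t_i^a/f'(t_i)$, for $1\leq i\leq N$ and $0\leq a\leq n$. In this section
we calculate the coefficients in Theorem~\ref{formula} for the positive
semi-definite matrix $M=VV^t$.

\begin{thm} \label{limit}
For this matrix we have $\sum_j x_j>0$, and:
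\[ \lim_{n\to\infty}\ \frac{\sum_{j<l}y_{jl}}{\sum_j x_j}=-\frac{3}{2} \, . \]
\end{thm}

Dividing the inequality of Theorem~\ref{formula} by $\sum_j x_j$ and passing to
the limit, we obtain $h/2+\tau/4\geq0$. So this theorem will complete the proof
of Theorem~\ref{three}.

As $M$ has rank $n+1$, all its minors of larger size vanish. Hence only the
partitions with sizes $(n,n,n+1)$ contribute to $x_j$, and only those with sizes
$(n,n,n)$ contribute to $y_{jl}$. A minor of size $n+1$ is a product of two
maximal minors of $V$. For $|S|=n$ and $|T|=n+1$ this gives:
\[ M(S;j,l)=\frac{D(S)\,f_S(t_j)\,f_S(t_l)}
 {f'(t_j)\,f'(t_l)\prod_{i\in S}f'(t_i)^2} \, , \qquad
 M(T)=\frac{D(T)}{\prod_{i\in T}f'(t_i)^2} \, . \]
We define:
\[ u_{jl}=\sum D(S_1)D(S_2)D(S_3) \, , \qquad
 \Phi_j(z)=\sum\frac{D(S_1)D(S_2)D(S_3)}{f_{S_3}(z)^2} \, . \]
The first sum runs over the ordered partitions of the complement of $\{j,l\}$
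with sizes $(n,n,n)$, and the second over those of the complement of $\{j\}$ with
sizes $(n,n,n+1)$. Note that $u_{jl}=u_{lj}>0$. The product
$f_{S_1}(t_j)f_{S_2}(t_j)f_{S_3}(t_j)$ equals $f'(t_j)/(t_j-t_l)$ in the first
case and $f'(t_j)$ in the second. With $W=\prod_i f'(t_i)^{-2}$ we find:
\begin{equation} \label{xy}
x_j=W\,\Phi_j(t_j)>0 \, , \qquad y_{jl}=-W\,\frac{u_{jl}}{(t_j-t_l)^2} \, .
\end{equation}
The two are linked by the partial fraction expansion of $\Phi_j$.

\begin{lem} \label{partial}
We have $\Phi_j(z)=O(z^{-2n-2})$ at infinity, and:
\[ \Phi_j(z)=\sum_{l\neq j}u_{jl}\left(\frac{1}{(z-t_l)^2}
 -\frac{2}{3}\Big(t_l-\frac{1}{t_l-t_j}\Big)\frac{1}{z-t_l}\right) \, . \]
\end{lem}

\begin{proof}
The estimate at infinity is clear from the definition, and all poles are among
the $t_l$ with $l\neq j$. It remains to find the principal part at $t_l$. Only
the terms with $S_3=S\cup\{l\}$ contribute to it. Since
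$D(S_3)=D(S)f_S(t_l)^2$, such a term equals:
\[ \frac{D(S_1)D(S_2)D(S)}{(z-t_l)^2}\,\frac{f_S(t_l)^2}{f_S(z)^2} \, . \]
Its principal part is:
\[ D(S_1)D(S_2)D(S)\left(\frac{1}{(z-t_l)^2}
 -\frac{2}{z-t_l}\sum_{i\in S}\frac{1}{t_l-t_i}\right) \, . \]
Here $(S_1,S_2,S)$ runs over the partitions that define $u_{jl}$, and the weight
$D(S_1)D(S_2)D(S)$ is symmetric in the three parts. In the total we may therefore
replace the sum over $i\in S$ by one third of the sum over all $i\neq j,l$. By
(\ref{stieltjes}) the latter sum is $t_l-1/(t_l-t_j)$.
\end{proof}

For $r\in\mathbf{Z}$ we put:
\[ \mu_r=\sum_{j<l}u_{jl}\,(t_j-t_l)^{2r} \, . \]
Let $-1\leq r\leq n-1$. The function $(z-t_j)^{2r+1}\Phi_j(z)$ is $O(z^{-2})$ at
infinity, so its residues add up to zero. By Lemma~\ref{partial}, its residue at
$t_l$ for $l\neq j$ is:
\[ u_{jl}\left(\Big(2r+\frac{5}{3}\Big)(t_l-t_j)^{2r}
 -\frac{2}{3}\,t_l\,(t_l-t_j)^{2r+1}\right) \, . \]
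We sum this over all ordered pairs, taking $(j,l)$ together with $(l,j)$. The
result is:
\[ \frac{2}{3}\big((6r+5)\,\mu_r-\mu_{r+1}\big) \, . \]
For $r=-1$ there is one more pole, at $t_j$, with residue $\Phi_j(t_j)$. For
$r\geq0$ there is none. We conclude that:
\begin{equation} \label{moments}
\sum_j\Phi_j(t_j)=\frac{2}{3}(\mu_{-1}+\mu_0) \, , \qquad
 \mu_{r+1}=(6r+5)\,\mu_r \quad (0\leq r\leq n-1) \, .
\end{equation}
From (\ref{xy}) and the first of these relations we get:
\[ \frac{\sum_{j<l}y_{jl}}{\sum_j x_j}
 =-\frac{3}{2}\cdot\frac{\mu_{-1}}{\mu_{-1}+\mu_0} \, . \]

It remains to show that $\mu_{-1}/\mu_0$ tends to infinity with $n$. Let $\nu_n$
be the probability measure on $[0,\infty)$ obtained by placing the mass
$u_{jl}/\mu_0$ at $(t_j-t_l)^2$ for each pair $j<l$. By (\ref{moments}) we have:
\[ \int s^r\,d\nu_n(s)=\prod_{i=0}^{r-1}(6i+5)
 =6^r\,\frac{\Gamma(r+5/6)}{\Gamma(5/6)} \qquad (0\leq r\leq n) \, . \]
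These are the moments of the gamma distribution $\nu$ with density proportional
to $s^{-1/6}\exp(-s/6)$. Since $\nu$ is determined by its moments, the $\nu_n$
converge weakly to $\nu$. For each $T>0$ the function $\min(T,1/s)$ is bounded
and continuous on $[0,\infty)$, and so:
\[ \liminf_{n\to\infty}\frac{\mu_{-1}}{\mu_0}
 =\liminf_{n\to\infty}\int\frac{d\nu_n(s)}{s}
 \geq\int\min(T,1/s)\,d\nu(s) \, . \]
The right hand side tends to infinity with $T$, because $s^{-7/6}$ is not
integrable at~$0$. This proves Theorem~\ref{limit}, and with it
Theorems~\ref{three} and~\ref{main}.

\end{document}
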